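\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Zbar}{\overline{\mathcal{Z}}}
\newcommand{\Gbar}{\overline{G}}

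\title{The compactified universal centralizer via the Toda flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\u{a}libanu proved that the closures of the regular centralizers of an adjoint group in its wonderful compactification fit together into a smooth log-symplectic variety $\Zbar$. We give a short, elementary proof. Over the open cell of the wonderful compactification, $\Zbar$ is an affine space of Jacobi matrices whose entries are logarithmic Darboux coordinates, and the Toda flow carries every point of $\Zbar$ into this chart. The same argument identifies $\Zbar$ with the family of regular standard Hessenberg varieties, by evaluation at a highest weight vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix a connected adjoint semisimple group $G$ of rank $l$ over $\C$, a Kostant slice $\Sl$ in its Lie algebra $\fg$, and the wonderful compactification $\Gbar$ of De Concini and Procesi \cite{DP}. Writing $G^x$ for the stabilizer of $x\in\fg$, the \emph{universal centralizer} and its \emph{relative compactification} are
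\[\Z\coloneqq\left\{(g,x)\in G\times\Sl\mid g\in G^x\right\}
\quad\text{and}\quad
\Zbar\coloneqq\left\{(a,x)\in\Gbar\times\Sl\mid a\in\overline{G^x}\right\}.\]
The first of these carries a symplectic form $\omega$ which comes from $T^*G$. Our aim is to give a direct proof of the main result of B\u{a}libanu \cite{Bal}, which appears below as Theorem \ref{main}.

\begin{theorem*}
The set $\Zbar$ is a smooth closed subvariety of $\Gbar\times\Sl$, and $\Zbar\setminus\Z$ is a simple normal crossing divisor. The form $\omega$ extends to a log-symplectic structure on $\Zbar$, with open dense symplectic leaf $\Z$.
\end{theorem*}

The original proof takes place in the logarithmic cotangent bundle of $\Gbar$. It uses Brion's description of this bundle and of the generic fibers of its moment map, shows that the image of the moment map is normal, deduces from Stein factorization that all fibers are connected, and then applies a log-symplectic version of Hamiltonian reduction. Crooks and R\"oser \cite{CR} recover $\Zbar$ as a Poisson transversal in the same bundle, within a general theory of Poisson slices.

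The proof given here uses none of these tools. Beyond the Bruhat decomposition, it needs only Kostant's theorem on $\Sl$ and the open cell of $\Gbar$, both of which the earlier proofs also require. Over the open cell we solve the equation $\Ad_gx=x$ by hand, and we find that the closure of $\Z$ there is
\[\C^{2l},\qquad\text{with boundary }\{q_1\cdots q_l=0\}\quad\text{and}\quad\omega=\sum_{i=1}^l\frac{dq_i}{q_i}\wedge dp_i.\]
A dimension count in this chart shows that the closure can be taken one fiber at a time. Finally, the flow $(a,x)\mapsto(\exp(sx)a,x)$ preserves $\omega$ and moves every point of the closure into the chart.

The second theorem of \cite{Bal} follows with little extra work, as Theorem \ref{hess}. Here $B$ is a Borel subgroup, and $v$ is a highest weight vector in the representation used to embed $\Gbar$.

\begin{theorem*}
The map $(a,x)\mapsto([av],x)$ is a Poisson isomorphism from $\Zbar$ onto the family $\He\subset G/B\times\Sl$ of standard Hessenberg varieties.
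\end{theorem*}

In \cite{Bal} this isomorphism is obtained by extending a birational map, using the Peterson variety \cite{Bal17}, a vanishing theorem, and deformations of line bundles. The formula above makes that extension argument unnecessary.

Several ingredients are borrowed from the theory of the Toda lattice. The part of our chart which lies in $\Z$ goes back to Kostant \cite[Theorem 2.6]{Kos79}; it was developed into an open symplectic embedding by Crooks \cite{Cro} and by Beem and Nair \cite{BN}, and it is used by Jin \cite{Jin}. The completion of Toda flows in the flag variety was studied by Flaschka and Haine \cite{FH}, and its relation to Hessenberg families by Abe and Crooks \cite{AC}. Lemma \ref{bruhat} is a special case of the fact that a Miura oper is generic on a dense open set \cite{Fre}, and we prove it by the same tangent space argument. What we add is the extension of the Toda chart across the boundary of $\Gbar$, together with the proof that its translates make up exactly $\Zbar$.

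\subsection*{Outline}
Sections \ref{sec:centralizer} and \ref{sec:wonderful} state the classical results that we quote and prove two lemmas about the flow. Section \ref{sec:main} constructs the chart, shows that its translates cover $\Zbar$, and deduces the main theorem. Section \ref{sec:hess}, which is not needed for that theorem, treats the Hessenberg family.

\section{The universal centralizer}
\label{sec:centralizer}
Let $\{e,h,f\}$ be the principal $\mathfrak{sl}_2$-triple for which $\Sl=f+\fg^e$. It determines a maximal torus $T=G^h$ and a Borel subgroup $B=TN$ whose Lie algebra $\fb=\ft\oplus\fn$ contains $e$. We write $\fb^-$ for the opposite Borel subalgebra, $\alpha_1,\ldots,\alpha_l$ for the simple roots, and $\langle\cdot,\cdot\rangle$ for the Killing form. Then $\fg^e$ is an $l$-dimensional subspace of $\fn$, and
\[f=f_1+\ldots+f_l,\qquad 0\neq f_i\in\fg_{-\alpha_i}.\]
We fix a representative in $G$ of each Weyl group element $w$ and denote it by the same letter. The longest element is $w_0$.

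\begin{theorem}[Kostant {\cite[Theorem 8]{Kos63}, \cite[Theorem 1.2]{Kos78}}]
\label{kostant}
Distinct points of $\Sl$ are never $G$-conjugate, and the map
\[N\times\Sl\longrightarrow f+\fb,\qquad(n,x)\longmapsto\Ad_nx\]
is an isomorphism of varieties.
\end{theorem}

In the left trivialization $T^*G\cong G\times\fg$, the Liouville form is $\theta=\langle x,g^{-1}dg\rangle$. The symplectic structure of $\Z$ is defined by viewing it as the reduced space
\[\{(g,x)\in G\times\fg\mid x\in f+\fb,\ \Ad_gx\in f+\fb\}/(N\times N).\]
By Theorem \ref{kostant}, the inclusion of $\Z$ into $G\times\fg$ is a section of this quotient. The reduced form is therefore just the restriction
\[\omega=d\theta_{\vert\Z},\]
and this formula is all that we will use.

For $s\in\C$, define a biholomorphism of $\Z$ by
\begin{equation}
\label{flow}
\Phi_s(g,x)\coloneqq(\exp(sx)g,\,x).
\end{equation}
This is the \emph{Toda flow}, whose Hamiltonian is $\frac12\langle x,x\rangle$; see for instance \cite{Cro}.

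\begin{lemma}
\label{invariance}
Each $\Phi_s$ preserves $\omega$.
\end{lemma}
\begin{proof}
Regard $k=\exp(sx)$ as a function of $x$. Then
\[(kg)^{-1}d(kg)=g^{-1}dg+\Ad_{g^{-1}}(k^{-1}dk)
\quad\text{and}\quad
k^{-1}dk=\int_0^s\Ad_{\exp(-ux)}(dx)\,du.\]
On $\Z$ both $g$ and $\exp(ux)$ fix $x$, so $\Phi_s^*\theta-\theta=s\langle x,dx\rangle$. This form is exact.
\end{proof}

\begin{lemma}
\label{bruhat}
Let $x\in\Sl$ and $g\in G$. Each of the curves $s\mapsto\exp(sx)g$ and $s\mapsto g\exp(sx)$ meets the open Bruhat cell $Bw_0B$.
\end{lemma}
\begin{proof}
Since $Bw_0B$ is stable under inversion, it is enough to treat the first curve. Among the Bruhat cells which it meets, choose one of largest dimension, say $BwB$, and let $nwb$ be a point of intersection, with $n\in N$ and $b\in B$. The cell $BwB$ is open in the union of all cells of at most its dimension, so the curve stays in $BwB$ for nearby values of $s$. Its velocity is therefore tangent to $BwB$ at $nwb$. After right translation to the identity this says that $x\in\fb+\Ad_{nw}\fb$, that is,
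\[\Ad_{n^{-1}}x\in\fb+\Ad_w\fb.\]
The left-hand side lies in $f+\fb$, and the right-hand side is a sum of $\ft$ and root spaces. Hence $\Ad_w\fb$ contains every $f_i$. This means that $w^{-1}$ sends every simple root to a negative root, so $w=w_0$.
\end{proof}

\section{The wonderful compactification}
\label{sec:wonderful}
Let $V$ be an irreducible representation of $G$ with regular highest weight. The group $G$ embeds into $\PP(\End V)$, and $\Gbar$ is by definition its closure. Choose highest weight vectors $v\in V$ and $\xi\in V^*$, both with respect to $B$, and consider the open set
\[\Omega\coloneqq\left\{a\in\Gbar\mid\xi(av)\neq0\right\}.\]
Here and below we use the same letter for a point of $\Gbar$ and for a nonzero endomorphism representing it. As $G$ is adjoint, the coordinates
\[q_i\coloneqq\alpha_i(t)^{-1},\qquad t\in T,\]
identify $T$ with the open subset $(\C^*)^l$ of $\C^l$.

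\begin{theorem}[De Concini--Procesi \cite{DP}]
\label{cell}
The boundary $\Gbar\setminus G$ is a union of $G\times G$-stable prime divisors $D_1,\ldots,D_l$. The map $N\times T\times N\to G$ given by $(m,t,n)\mapsto m^{-1}w_0tn$ extends to an isomorphism
\[\psi:N\times\C^l\times N\longrightarrow\Omega,\]
under which $D_i\cap\Omega$ corresponds to $\{q_i=0\}$.
\end{theorem}

This is the usual description of the open cell of $\Gbar$, as in \cite[Section 6.1]{BK}, translated on the left by $w_0$. In particular $\Omega\cap G=Bw_0B$.

\section{The relative compactification of $\Z$}
\label{sec:main}
Let $Y$ be the closure of $\Z$ in $\Gbar\times\Sl$, with its reduced structure. It is the same in the Zariski and Euclidean topologies, and it contains $\Zbar$. Formula \eqref{flow} extends $\Phi_s$ to a biholomorphism of $\Gbar\times\Sl$ which preserves $\Z$, $\Zbar$, $Y$, and each $D_i\times\Sl$. We will study $Y$ through the open subset
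\[U\coloneqq Y\cap(\Omega\times\Sl).\]

\subsection{The Toda chart}
Define nonzero root vectors $e_i\in\fg_{\alpha_i}$ by the condition $\Ad_{w_0}(\sum e_i)=f$; their sum need not be $e$. To a point $(q,p)\in\C^l\times\ft$ we attach two Jacobi elements
\[L(q,p)\coloneqq\sum f_i+p+\sum q_ie_i
\quad\text{and}\quad
M(q,p)\coloneqq\Ad_{w_0}\Big(\sum q_if_i+p+\sum e_i\Big).\]
Both lie in $f+\fb$, and when $q$ corresponds to an element $t\in T$ they satisfy
\begin{equation}
\label{conjugate}
M=\Ad_{w_0t}L.
\end{equation}
We use the linear coordinates $p_1,\ldots,p_l$ on $\ft$ given by $\langle p,\cdot\rangle_{\vert\ft}=\sum p_i\alpha_i$.

\begin{proposition}
\label{chart}
There is an isomorphism $\varphi:\C^l\times\ft\to U$ under which $D_i\times\Sl$ pulls back to $\{q_i=0\}$, and
\begin{equation}
\label{darboux}
\varphi^*\omega=\sum_{i=1}^l\frac{dq_i}{q_i}\wedge dp_i.
\end{equation}
The $\Sl$-component of $\varphi(q,p)$ is conjugate to $L(q,p)$.
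\end{proposition}
\begin{proof}
By Theorem \ref{kostant} we can write
\[L=\Ad_nx\quad\text{and}\quad M=\Ad_mx',\]
where $m,n\in N$ and $x,x'\in\Sl$ are regular functions of $(q,p)$. By \eqref{conjugate} and the same theorem, $x=x'$ on $T\times\ft$, and hence everywhere. Set
\[\varphi(q,p)\coloneqq\big(\psi(m,q,n),\,x\big)\in\Omega\times\Sl.\]
This morphism has a left inverse, which sends $(\psi(m,q,n),x)$ to the pair formed by $q$ and the $\ft$-component of $\Ad_nx$. It is therefore a closed embedding into $\Omega\times\Sl$.

An arbitrary point $(m^{-1}w_0tn,x)$ of $Bw_0B\times\Sl$ belongs to $\Z$ exactly when
\[\Ad_mx=\Ad_{w_0t}\Ad_nx.\]
By \eqref{conjugate}, this holds on $\varphi(T\times\ft)$. Conversely, if it holds then
\[\Ad_nx\ \in\ (f+\fb)\cap\Ad_{w_0t}^{-1}(f+\fb)=\Big(\sum f_i+\fb\Big)\cap\Big(\sum q_ie_i+\fb^-\Big).\]
Thus $\Ad_nx=L(q,p)$ for some $p\in\ft$, so $\Ad_mx=M(q,p)$ and the given point is $\varphi(q,p)$. We have shown that $\varphi(T\times\ft)=\Z\cap(\Omega\times\Sl)$. Taking closures in the open set $\Omega\times\Sl$, we see that the image of $\varphi$ is $U$. The statement about $D_i$ follows from Theorem \ref{cell}.

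It remains to compute $\omega$. For $g=m^{-1}w_0tn$ we have
\[g^{-1}dg=n^{-1}dn+\Ad_{n^{-1}}(t^{-1}dt)-\Ad_{g^{-1}}(m^{-1}dm).\]
Pair this with $x$. Since $\Ad_nx=L$, $\Ad_gx=x$, and $x-f$ is orthogonal to $\fn$, the result is
\[\varphi^*\theta=\langle f,n^{-1}dn\rangle+\langle p,t^{-1}dt\rangle-\langle f,m^{-1}dm\rangle.\]
The two outer terms are closed by the Maurer--Cartan equation, because $f$ is orthogonal to $[\fn,\fn]$. The middle term is $-\sum p_i\,dq_i/q_i$, and differentiating it gives \eqref{darboux}.
\end{proof}

In general, a fiber of the closure of a family can be larger than the closure of the corresponding fiber. The next lemma shows that this does not happen in $U$.

\begin{lemma}
\label{fibers}
The set $U$ is contained in $\Zbar$.
\end{lemma}
\begin{proof}
Fix $x\in\Sl$ and let $F=\varphi^{-1}(\Gbar\times\{x\})$. It is cut out by $l$ equations in $\C^l\times\ft$, so all of its components have dimension at least $l$.

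We claim that the projection $F\to\C^l$ has finite fibers. Otherwise some fiber is an infinite, and hence unbounded, algebraic subset of $\ft$. There are then points $(q,p^{(k)})\in F$, with $q$ fixed and $\Vert p^{(k)}\Vert\to\infty$, such that $L(q,p^{(k)})/\Vert p^{(k)}\Vert$ converges to a nonzero element $z\in\ft$. Each $L(q,p^{(k)})$ is conjugate to $x$, so all eigenvalues of $\ad z$ vanish. This is impossible for a nonzero element of $\ft$.

It follows that $F\cap\{q_1\cdots q_l=0\}$ has dimension less than $l$, and so $F\cap(T\times\ft)$ is dense in $F$. As $\varphi$ maps this dense subset into $G^x\times\{x\}$, it maps $F$ into $\overline{G^x}\times\{x\}$.
\end{proof}

\subsection{Translates of the chart}
The orbits $G[v]\subset\PP(V)$ and $G[\xi]\subset\PP(V^*)$ are closed, and therefore so are the cones
\[C\coloneqq\{c\,gv\mid c\in\C,\ g\in G\}\subset V
\quad\text{and}\quad
C'\coloneqq\{c\,\xi\circ g\mid c\in\C,\ g\in G\}\subset V^*.\]
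They allow us to pass from $G$ to $\Gbar$ in Lemma \ref{bruhat}.

\begin{proposition}
\label{cover}
Let $(a,x)\in Y$. Then $av$ is a nonzero element of $C$, and $\Phi_s(a,x)\in U$ for some $s\in\C$.
\end{proposition}
\begin{proof}
The conditions
\[aC\subset C,\qquad C'\circ a\subset C',\qquad ax=xa\ \text{ in }\End V\]
are closed and hold on $\Z$, so they hold on $Y$.

Since $V^*$ is irreducible it is spanned by $C'$, and there is some $\eta\in C'$ with $\eta\circ a\neq0$. After rescaling $\eta$ we have $\eta\circ a=\xi\circ g$ for some $g\in G$. Lemma \ref{bruhat} provides $r\in\C$ with $g\exp(rx)\in Bw_0B$, and then
\[\eta\big(\exp(rx)av\big)=\eta\big(a\exp(rx)v\big)=\xi\big(g\exp(rx)v\big)\neq0.\]
Hence $av\neq0$, and we can write $av=c\,g'v$ with $c\neq0$ and $g'\in G$. Applying Lemma \ref{bruhat} once more, choose $s$ with $\exp(sx)g'\in Bw_0B$. Then $\xi(\exp(sx)av)\neq0$, which means that $\Phi_s(a,x)\in U$.
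\end{proof}

Recall that a \emph{log-symplectic structure} on a smooth variety with a simple normal crossing divisor is a closed logarithmic $2$-form which is nondegenerate on the logarithmic tangent bundle. Its inverse is a Poisson bivector.

\begin{theorem}
\label{main}
The set $\Zbar$ is a smooth, irreducible, closed subvariety of $\Gbar\times\Sl$, and $\Zbar\setminus\Z$ is a simple normal crossing divisor. The form $\omega$ extends uniquely to a log-symplectic structure on $\Zbar$, with open dense symplectic leaf $\Z$.
\end{theorem}
\begin{proof}
By Proposition \ref{cover}, the open sets $\Phi_s(U)$ cover $Y$. By Lemma \ref{fibers}, they all lie in $\Zbar$. Therefore $\Zbar=Y$ is a closed subvariety. It is connected, because every point is joined to the affine space $U$ by a flow line.

The biholomorphisms
\[\Phi_s\circ\varphi:\C^l\times\ft\longrightarrow\Phi_s(U),\qquad s\in\C,\]
form an atlas of $\Zbar$, so this variety is smooth, and hence irreducible. In each of these charts $\Zbar\cap(D_i\times\Sl)$ is the hyperplane $\{q_i=0\}$. The boundary is thus a union of $l$ smooth divisors meeting transversally.

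By Lemma \ref{invariance} and Proposition \ref{chart}, $\omega$ is given by \eqref{darboux} in every chart. It therefore extends to a closed, nondegenerate, holomorphic logarithmic $2$-form on $\Zbar$. The extension is unique because $\Z$ is dense, and it is algebraic because a rational section of a vector bundle is regular wherever it is holomorphic. The corresponding Poisson bivector is $\sum q_i\,\partial_{q_i}\wedge\partial_{p_i}$, which is nondegenerate exactly on $\Z$. Being a nonempty Zariski open subset of $\Zbar$, the set $\Z$ is connected, and so it is a single symplectic leaf.
\end{proof}

\begin{remark}
The log-symplectic form constructed in \cite{Bal} also extends $\omega$, so by uniqueness it coincides with ours.
\end{remark}

\begin{example}
For $G=PGL_2$, the compactification $\Gbar$ is the projective space of $2\times2$ matrices, and $\Sl$ consists of the matrices $x=\left(\begin{smallmatrix}0&c\\1&0\end{smallmatrix}\right)$. The closure of $G^x$ is the line through the identity and $x$, so $\Zbar\cong\PP^1\times\C$. With $w_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $p=\operatorname{diag}(u,-u)$, the chart is
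\[\varphi(q,p)=\left(\begin{bmatrix}u&u^2+q\\1&u\end{bmatrix},\ \begin{pmatrix}0&u^2+q\\1&0\end{pmatrix}\right).\]
It misses only the identity section, which $\Phi_s$ moves off itself for small $s\neq0$.
\end{example}

\section{The family of Hessenberg varieties}
\label{sec:hess}
Let $H\coloneqq\fb\oplus\bigoplus_i\fg_{-\alpha_i}$. The standard Hessenberg varieties of the elements of $\Sl$ form the family
\[\He\coloneqq\left\{(gB,x)\in G/B\times\Sl\mid\Ad_{g^{-1}}x\in H\right\}.\]
In \cite[Section 4]{Bal} it is given a Poisson structure by presenting it as the reduction
\begin{equation}
\label{reduction}
\He\cong\{(g,y)\in G\times H\mid\Ad_gy\in f+\fb\}/(N\times B)
\end{equation}
of $T^*G$, where $N$ acts on the left, $B$ acts on the right, and $(gB,x)$ corresponds to the class of $(g,\Ad_{g^{-1}}x)$. Because the highest weight of $V$ is regular, we may identify $G/B$ with $G[v]\subset\PP(V)$.

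\begin{theorem}
\label{hess}
The formula $\rho(a,x)\coloneqq([av],x)$ defines an isomorphism of Poisson varieties $\rho:\Zbar\to\He$. Over each $x\in\Sl$ it restricts to a $G^x$-equivariant isomorphism from $\overline{G^x}$ to the standard Hessenberg variety of $x$.
\end{theorem}
\begin{proof}
By Proposition \ref{cover}, $\rho$ is a morphism to $G/B\times\Sl$. Since $\Sl\subset H$, it maps $\Z$, and hence $\Zbar$, into $\He$. It is $G^x$-equivariant over each $x$. In particular it commutes with $\Phi_s$, which acts on $\He$ by formula \eqref{flow}.

Let $U'=\He\cap(Bw_0B/B\times\Sl)$. The definition of $\Omega$ shows that $\rho^{-1}(U')=U$. By Theorem \ref{kostant}, the map
\[Bw_0B/B\times\Sl\longrightarrow f+\fb,\qquad(m^{-1}w_0B,x)\longmapsto\Ad_mx\qquad(m\in N)\]
is an isomorphism. It takes $U'$ onto the affine space $(f+\fb)\cap\Ad_{w_0}H$, which is parametrized isomorphically by $M(q,p)$. Moreover $[\psi(m,q,n)v]=m^{-1}w_0B$ for $q\in T$, and so by continuity for all $q$. Under this identification $\rho\circ\varphi$ is therefore the map $M$, and $\rho:U\to U'$ is an isomorphism. The translates $\Phi_s(U')$ cover $\He$ by Lemma \ref{bruhat}. It follows that $\He$ is smooth and that $\rho$ is bijective, so $\rho$ is an isomorphism by Zariski's main theorem.

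As in \cite[Section 5]{Bal}, it suffices to compare the Poisson structures on the dense subset $\Z$. Since $[\fb,f]+\fn=H$, the $B$-orbit of $f$ is open in $H/\fn\subset\fg/\fn\cong\fb^*$. The part of \eqref{reduction} lying over this orbit is the symplectic reduction of $T^*G$ at $(f,f)\in\fn^*\times\fb^*$. Its symplectic form pulls back to $d\theta$ on the level set
\[\{(g,y)\in G\times\fg\mid y\in f+\fn,\ \Ad_gy\in f+\fb\}.\]
This level set contains $\Z$, because $\Sl\subset f+\fn$, and on $\Z$ the quotient map is $\rho$. Thus $\rho$ pulls the reduced form back to $d\theta_{\vert\Z}=\omega$.
\end{proof}

\end{document}
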